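# Leech's tree-labelling problem: an asymptotic solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda(n)$ be the largest $k$ such that some tree on $n$ vertices, with positive integer edge weights, has all of $1,\dots,k$ among its pairwise distances. Leech's tree-labelling problem asks for $\lambda(n)$. Trivially $\lambda(n)\le\binom n2$, and difference bases give a lower bound of about $0.378n^2$. We prove that $\lambda(n)=n^2/2-O(n^{5/3})$ by an explicit construction. We also prove that a tree attaining $\binom n2$ exactly (a Leech tree) has a path through $\Omega(\log n)$ branch vertices. Hence there are only finitely many Leech trees of each fixed diameter, which was known for diameter at most four.

## 1. Introduction

A *weighted tree* is a finite tree with positive integer edge weights. The distance $d(x,y)$ is the total weight of the path from $x$ to $y$. The *distance set* consists of the distances between distinct vertices. We write $[a,b]$ for the set of integers from $a$ to $b$. A *branch vertex* is a vertex of degree at least 3, and the *diameter* is the largest number of edges in a path.

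A *Leech tree* is a weighted tree of order $n$ with distance set $[1,\binom n2]$. Leech [9] found five in 1975, and no others are known. The associated extremal question is *Leech's tree-labelling problem* [12] (see also [5, §C10]):

> Determine the largest integer $\lambda(n)$ such that the distance set of some weighted tree of order $n$ contains $[1,\lambda(n)]$.

### Previous results

For $n=2,\dots,10$ the recorded values are $1,3,6,9,15,20,26,34,41$ [12].

The best asymptotic lower bound I know comes from paths, for which the question is the classical problem of difference bases. Rédei and Rényi [13] obtained $\lambda(n)\ge(3/8-o(1))n^2$. Leech [8] and Golay [4] raised the constant to $1/2.6458\ldots\approx0.378$. Paths cannot do better than $1/2.4344\ldots\approx 0.411$ [8], a bound slightly improved by Bernshteyn and Tait [1]. These constants are quoted from [1]. If the distance set must *equal* an initial interval, Wichmann's rulers [17] give the constant $1/3$.

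On the exact question, Taylor [15] proved that the order of a Leech tree is a square or a square plus two. Orders 9, 11 and 16 were excluded in [14, 2]. Order 18 was excluded by Ghodsi [3] and independently by Meng [11].

Székely, Wang and Zhang [14] conjectured that there are only finitely many Leech trees. Those of diameter three are classified [16]. Luo and Yu [10] proved finiteness for diameter four, and Meng [11] proved that no spider of order at least five is a Leech tree.

### New results

The main theorem solves Leech's problem asymptotically, even when the distance set must equal an initial interval.

**Theorem 1.** *For every $n\ge2$ there is a weighted tree of order $n$ whose distance set is exactly $[1,D]$, with*
$$D\ge \frac{n^2}{2}-10\,n^{5/3}.$$
*The tree can be chosen to be a caterpillar. Alternatively, it can be chosen to have maximum degree at most 3. In particular, $\lambda(n)\big/\binom n2\to1$.*

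A bounded number of internal vertices already comes arbitrarily close to the optimum.

**Theorem 2.** *Let $m\ge3$ be odd. For all sufficiently large $n$ there is a weighted caterpillar of order $n$, with exactly $m^2$ non-leaf vertices, whose distance set is $[1,D]$ with $D\ge(1-9/m)\,n^2/2$.*

The last theorem proves the Székely–Wang–Zhang conjecture for every class of trees in which the number of branch vertices on a path is bounded.

**Theorem 3.** *Let $T$ be a weighted tree of order $n\ge2$ whose $\binom n2$ distances are distinct. Suppose that no path contains more than $b$ branch vertices. Then the largest distance is at least*
$$\bigl(1+e^{-48b-26}\bigr)\binom n2-n .$$
*If $T$ is a Leech tree, then $n\le e^{48b+27}$. In particular, there are only finitely many Leech trees of any given diameter.*

The proofs use no computation. The only outside inputs are Bertrand's postulate, the prime number theorem (for Theorem 2), and the four-point inequality for tree metrics.

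### The method

The starting point is Ghodsi's *whole-block exact cover* [3]. The distances between two disjoint subtrees form a block, namely a translate of the sumset of their depth sets. In a Leech tree each block is free of repetitions, and the blocks tile the values not realized inside the subtrees. Ghodsi uses this to prune a search. He notes that an abstract packing of blocks need not come from a tree.

For Theorems 1 and 2 we use the idea constructively. We divide the leaves into many groups so that the block between any two groups is almost an interval. We then build one caterpillar that places all these blocks end to end. The blocks come from lines of different slopes in $\mathbb F_q^2$. This is related to the horizontal, vertical and slanted segments used for additive bases [7], but a tree can use arbitrarily many slopes.

For Theorem 3 we use the absence of repetitions in a block to bound how often a depth difference can occur. We then adapt Erdős's argument for infinite Sidon sets [6, Ch. II].

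## 2. Blocks that are almost intervals

Fix a prime $q\ge3$ and an odd integer $w\ge3$. Put
$$r=\frac{(w-1)q}{2},\qquad Y=2r+1,\qquad K=Y^2-1=4r(r+1),\qquad c=(q-1)(Y+1).$$
Let $\langle a\rangle\in[0,q-1]$ denote the residue of $a$ modulo $q$. For $t,i\in[0,q-1]$ define
$$\sigma_t(i)=Yi+\langle ti\rangle .$$
Then $0\le\sigma_t(i)\le c$. Define
$$A_t=\{\sigma_t(i)+jqY:\ 0\le i<q,\ 0\le j<w\},$$
$$B_t=\{\sigma_t(i)+jq:\ 0\le i<q,\ 0\le j<w\}.$$

Think of $Yx+y$ as the point $(x,y)$. Then $A_t$ is a line of slope $t$ modulo $q$ repeated $w$ times horizontally, and $B_t$ is the same line repeated $w$ times vertically.

**Lemma 4.** *If $t,u\in[0,q-1]$ are distinct, then $A_t+B_u\supseteq[c,c+K]$.*

*Proof.* Let $z\in[c,c+K]$. Since $0\le z-c\le Y^2-1$, we can write $z-c=Yx_0+y_0$ with $0\le x_0,y_0\le Y-1=(w-1)q$. Put $x=x_0+q-1$ and $y=y_0+q-1$. Then
$$z=Yx+y,\qquad q-1\le x,y\le wq-1 .$$

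Since $u-t$ is invertible modulo $q$, there is $i'\in[0,q-1]$ with
$$t(x-i')+ui'\equiv y\pmod q .$$
We have $0\le x-i'\le wq-1$, so $x-i'=jq+i$ with $0\le i<q$ and $0\le j<w$.

The integer $y-\langle ti\rangle-\langle ui'\rangle$ is divisible by $q$ and lies in $[-(q-1),\,wq-1]$. It therefore equals $j'q$ with $0\le j'<w$. Hence
$$\bigl(\sigma_t(i)+jqY\bigr)+\bigl(\sigma_u(i')+j'q\bigr)
=Y(i+jq+i')+\langle ti\rangle+\langle ui'\rangle+j'q=Yx+y=z.\qquad\blacksquare$$

Thus $(wq)^2$ sums cover more than $((w-1)q)^2$ consecutive integers.

## 3. Realizing all the blocks in one tree

We describe a weighted caterpillar as follows. Its spine vertices occupy distinct integer *positions* on a line. Consecutive spine vertices are joined by an edge whose weight is the difference of their positions. Each leaf is joined to a spine vertex by an edge of positive integer *length*.

For a leaf $x$, let $\ell(x)$ be this length and let $\pi(x)$ be the position of its neighbour. For a spine vertex $x$, let $\ell(x)=0$ and let $\pi(x)$ be its position. Put
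$$\alpha(x)=\ell(x)+\pi(x),\qquad \beta(x)=\ell(x)-\pi(x).$$
For distinct vertices with $\pi(x)\ge\pi(y)$ we have
$$d(x,y)=\alpha(x)+\beta(y).\tag{1}$$

So a group of leaves contributes its $\alpha$-values to blocks with groups on its left, and its $\beta$-values to blocks with groups on its right. For group $t$, we will make these two sets translates of $A_t$ and $B_t$.

**Proposition 5.** *Let $q$ be prime, let $3\le L\le q$, and let $w\ge3$ be odd. There is an integer*
$$D\ge\binom L2(w-1)^2q^2$$
*such that the following hold for every $n\ge Lw(q+1)+3wq$.*

*(a) Some weighted caterpillar of order $n$, with exactly $Lw$ non-leaf vertices, has distance set $[1,D]$.*

*(b) Some weighted tree of order $n$ and maximum degree at most 3 has distance set $[1,D']$ with $D'\ge D$.*

*Proof.* Use the notation of Section 2, and note that $K/4$ is an integer. Put
$$P=K\binom L2+2rY+c+1,\qquad Q=2r+c+1,\qquad D=P+Q .$$
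Since $2r(Y+1)=K$, we have
$$D=K\left(\binom L2+1\right)+2c+2.\tag{2}$$
The stated lower bound on $D$ follows from $K\ge4r^2=(w-1)^2q^2$.

Every vertex we create will satisfy
$$\alpha(x)\le P,\qquad\beta(x)\le Q.\tag{3}$$
By (1), no distance will then exceed $D$.

**Step 1: the spine.** For $0\le t<L$ and $0\le j<w$, place a spine vertex $v_{t,j}$ at position
$$\pi(v_{t,j})=\frac K4\,t(t+3)+jqr .$$
These positions increase strictly in the lexicographic order of $(t,j)$. This is clear for fixed $t$, and
$$\pi(v_{t+1,0})-\pi(v_{t,w-1})=\frac K4(2t+4)-2r^2\ge K-2r^2>0 .$$

**Step 2: the main leaves.** To $v_{t,j}$ attach leaves $x_{t,j,i}$, for $0\le i<q$, of positive integer length
$$\ell(x_{t,j,i})=\frac K4\,t(t-1)+jq(r+1)+\sigma_t(i)+1 .$$
The leaves with first index $t$ form *group $t$*. Adding and subtracting the position gives
$$\alpha(x_{t,j,i})=K\binom{t+1}2+1+\bigl(\sigma_t(i)+jqY\bigr),$$
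$$\beta(x_{t,j,i})=-Kt+1+\bigl(\sigma_t(i)+jq\bigr).$$
These leaves satisfy (3), because $t\le L-1$, $\sigma_t(i)\le c$ and $jq\le2r$. The spine vertices also satisfy (3), since their values of $\alpha$ and $\beta$ are smaller than those of their leaves.

Let $0\le u<t<L$. By (1), the distances between group $t$ and group $u$ form the block
$$K\mu+2+(A_t+B_u),\qquad\text{where }\ \mu=\binom{t+1}2-u .$$
By Lemma 4, this block contains $[K\mu+c+2,\ K(\mu+1)+c+2]$.

For fixed $t$, as $u$ runs over $[0,t-1]$, the index $\mu$ runs over $\bigl[\binom t2+1,\binom{t+1}2\bigr]$. As $t$ runs over $[1,L-1]$, it therefore takes every value in $\bigl[1,\binom L2\bigr]$. By (2), the main leaves realize every distance in
$$[K+c+2,\ D-c].\tag{4}$$

**Step 3: the largest distances.** To $v_{0,0}$, which has position $0$, attach $q-1$ leaves of lengths
$$Q-k(Y+1),\qquad 0\le k\le q-2 .$$
These lengths exceed $Q-c>0$. For these leaves $\alpha=\beta=\ell\le Q\le P$, so (3) holds.

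Let $\pi^*=\frac K4(L-1)(L+2)+2r^2$ be the position of the last spine vertex $v_{L-1,w-1}$. Direct substitution gives
$$P-\pi^*=\frac K4(L-1)(L-2)+2r(r+1)+c+1>Y,\qquad P-2\pi^*=Q-K(L-1).$$
To this vertex attach $Y+1$ leaves of lengths
$$P-\pi^*-i,\qquad 0\le i\le Y .$$
These lengths are positive. The leaves have $\alpha=P-i$ and $\beta\le Q-K(L-1)$, so (3) holds.

The distances between the two new families of leaves are $D-i-k(Y+1)$. Since $i+k(Y+1)$ runs over $[0,c-1]$, they fill
$$[D-c+1,\ D].\tag{5}$$

**Step 4: the smallest distances.** Note that $K+c=(Y+1)(wq-1)$. To $v_{1,0}$, which has position $K$, attach $Y+wq$ leaves of lengths
$$1,2,\dots,Y;\qquad k(Y+1)\quad(1\le k\le wq-1);\qquad K+c+1 .$$
For these leaves $\beta\le c+1\le Q$. Also $\alpha\le2K+c+1\le P$, because $L\ge3$. So (3) holds.

Every integer in $[1,K+c]$ equals $k(Y+1)+i$ with $0\le k\le wq-1$ and $0\le i\le Y$. Hence these leaves, together with $v_{1,0}$, realize every distance in
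$$[1,\ K+c+1].\tag{6}$$

**Step 5: proof of (a).** By (3)–(6), the distance set is exactly $[1,D]$. The non-leaf vertices are the $Lw$ spine vertices. Since $Y=wq-q+1$, the number of vertices is
$$Lw(q+1)+(q-1)+(Y+1)+(Y+wq)=Lw(q+1)+3wq-q+2\le n .$$
Attach further leaves of length 1 to $v_{1,0}$ until the order is $n$. They satisfy (3), so the distance set does not change.

**Step 6: proof of (b).** For each spine vertex $v$, replace its leaves by a single path starting at $v$. This path has one vertex at each distance from $v$ that occurred as the length of a leaf at $v$. The order does not increase, and all degrees are now at most 3.

Each new vertex inherits $\pi$ and $\ell$ from a leaf it replaces. Formula (1) still holds when $\pi(x)>\pi(y)$, and it holds with "$\le$" when $\pi(x)=\pi(y)$. So all distances are still at most $D$. The distances (4) and (5) survive, since they were realized by vertices with different values of $\pi$.

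The distances (6) are realized on the path starting at $v_{1,0}$. Indeed, every integer in $[1,K+c]$ equals $k(Y+1)-i$ with $1\le k\le wq-1$ and $0\le i\le Y$, and $K+c+1$ is a distance from $v_{1,0}$.

Finally, suppose a tree has distance set $[1,D']$. An endpoint of a path of weight $D'$ is a leaf. Joining a new vertex to it by an edge of weight 1 gives distance set $[1,D'+1]$ and keeps all degrees at most 3. Repeat this until the order is $n$. $\blacksquare$

## 4. Proofs of Theorems 1 and 2

The construction has three main sources of waste:

- Pairs inside one group make up a fraction $O(1/L)$ of all pairs.
- Pairs involving the spine make up a fraction $O(1/q)$.
- The boundaries of the blocks cost a fraction $O(1/w)$.

Since $n\approx Lwq$, we take all three parameters of order $n^{1/3}$.

*Proof of Theorem 1.* If $n\le8000$, then $n^2/2-10n^{5/3}\le0$, and a path with unit weights suffices.

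Let $n>8000$. By Bertrand's postulate there is a prime $q=\theta n^{1/3}$ with $1/2<\theta\le1$. Then $q>10$ and $q(q+4)\le1.2\,n^{2/3}$, so $n/(q(q+4))>16$.

Take $L=q$, and let $w$ be the largest odd integer with $wq(q+4)\le n$. Then $w\ge3$ and
$$(w-1)q>\frac n{q+4}-3q>0 .$$
Since $Lw(q+1)+3wq=wq(q+4)\le n$, Proposition 5 applies. It gives trees of both required kinds, with
$$D\ \ge\ \frac{q(q-1)}2\left(\frac n{q+4}-3q\right)^2\ \ge\ \frac{n^2}2\cdot\frac{q(q-1)}{(q+4)^2}-3q^2n .$$
Now
$$\frac{q(q-1)}{(q+4)^2}=1-\frac{9q+16}{(q+4)^2}\ge1-\frac9q ,$$
so
$$D\ge\frac{n^2}2-\left(\frac9{2\theta}+3\theta^2\right)n^{5/3}.$$
The coefficient in parentheses is convex in $\theta$. It equals $9.75$ at $\theta=1/2$ and $7.5$ at $\theta=1$, so it is less than 10. $\blacksquare$

*Proof of Theorem 2.* Take $L=w=m$, and let $q$ be the largest prime with $m^2(q+1)+3mq\le n$. By the prime number theorem, $q=(1+o(1))\,n/(m(m+3))$ as $n\to\infty$. In particular $q\ge m$ for large $n$. Proposition 5(a) gives
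$$D\ge(1+o(1))\,\frac{n^2}2\left(1-\frac1m\right)\left(1-\frac4{m+3}\right)^2 .$$
The product of the last two factors is at least $1-\frac1m-\frac8{m+3}$, which is strictly greater than $1-\frac9m$. $\blacksquare$

## 5. Leech trees need many branch vertices on one path

Throughout this section, $T$ satisfies the hypotheses of Theorem 3.

**Lemma 6.** *Let $p$ be a leaf of $T$ and let $z\ge1$ be an integer. There are at most $3b+1$ ordered pairs of vertices $(x,x')$ with $d(p,x)-d(p,x')=z$.*

*Proof.* Call these *$z$-pairs*. Root $T$ at $p$. Write $\delta(x)=d(p,x)$, and let $x\wedge y$ be the lowest common ancestor of $x$ and $y$. Then
$$d(x,y)=\delta(x)+\delta(y)-2\delta(x\wedge y).$$
The function $\delta$ is injective, because all distances are distinct.

We first show that distinct $z$-pairs $(x,x')$ and $(y,y')$ satisfy
$$x\wedge y'\ne y\wedge x'.\tag{7}$$
We have $x\ne y$, $x\neq x'$, and $\delta(x)+\delta(y')=\delta(y)+\delta(x')$. So equality in (7) would give $d(x,y')=d(y,x')$.

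- If this common value is positive, then $\{x,y'\}=\{y,x'\}$. This is impossible, since $x\notin\{y,x'\}$.
- If it is zero, then $x=y'$ and $y=x'$. This gives $z=-z$, which is also impossible.

This proves (7).

Call $x\wedge x'$ the *apex* of $(x,x')$. Suppose two $z$-pairs have apexes $v$ and $v'$, neither an ancestor of the other. Then both sides of (7) equal $v\wedge v'$, a contradiction. So all apexes of $z$-pairs lie on one path from $p$.

If $x'$ is an ancestor of $x$, then $d(x,x')=z$. At most one $z$-pair is of this kind. Since $z>0$, the vertex $x$ is never an ancestor of $x'$.

In every other $z$-pair, $x$ and $x'$ lie in the subtrees of two different children $\gamma,\gamma'$ of the apex. The apex is then not the leaf $p$, so it is a branch vertex. There are thus at most $b$ possible apexes for these pairs. It remains to show that each serves at most three of them.

Take two distinct such pairs with the same apex, and let $(\gamma,\gamma')$ and $(\eta,\eta')$ be their pairs of children. By (7),
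$$\eta'=\gamma\quad\text{or}\quad\eta=\gamma'.$$
Since $\gamma\ne\gamma'$ and $\eta\ne\eta'$, either alternative forces both $\eta\ne\gamma$ and $\eta'\ne\gamma'$. So the pairs with this apex have distinct first children and distinct second children.

Now fix one pair, with children $(\gamma,\gamma')$. At most one other pair has second child $\gamma$, and at most one has first child $\gamma'$. Hence there are at most three pairs with this apex. $\blacksquare$

*Proof of Theorem 3.* Let $\Delta=\binom n2+s$ be the largest distance, so $s\ge0$, and put $h=n+s$. We will prove that
$$\Delta\le e^{48b+26}\,h.\tag{8}$$
We may assume that $J=\lfloor\Delta/h\rfloor\ge1$.

Let $p,p'$ be vertices with $d(p,p')=\Delta$. Both are leaves. For $1\le j\le J$, let $a_j$ be the number of vertices $x$ with
$$(j-1)h\le\Delta-d(p,x)<jh .$$
Define $a_j'$ in the same way using $p'$, and put $E_j=a_j+a_j'$. We bound $\sum_j E_j^2$ from both sides.

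*Upper bound.* Two vertices counted by the same $a_j$ have distances from $p$ that differ by an integer in $[1,h-1]$. By Lemma 6, $\sum_j\binom{a_j}2\le(3b+1)h$. Also $\sum_ja_j\le n\le h$. Hence $\sum_ja_j^2\le(6b+3)h$. The same holds for the $a_j'$, so
$$\sum_{j=1}^JE_j^2\le(24b+12)\,h.\tag{9}$$

*Lower bound.* The four-point inequality for tree metrics states that
$$d(x,y)+d(p,p')\le\max\{d(x,p)+d(y,p'),\ d(x,p')+d(y,p)\}.$$
Since no distance exceeds $\Delta=d(p,p')$, it gives
$$d(x,y)\le\max\{d(x,p),\,d(x,p')\}.\tag{10}$$

Exactly $s$ integers in $[1,\Delta]$ are not distances. So for $1\le j\le J$, at least $jh-s\ge(j-1)h$ pairs have distance greater than $\Delta-jh$. These pairs involve at least $\sqrt{2(j-1)h}$ vertices. By (10), each of these vertices is counted in $E_1+\dots+E_j$. Thus
$$E_1+\dots+E_j\ge\sqrt{2(j-1)h}\qquad(1\le j\le J).$$

Put $H=\sum_{j=1}^J1/j$. The weights $j^{-1/2}$ are positive and decreasing, so partial summation gives
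$$\sum_{j=1}^J\frac{E_j}{\sqrt j}\ \ge\ \sqrt{2h}\,\sum_{j=2}^J\frac{\sqrt{j-1}-\sqrt{j-2}}{\sqrt j}\ \ge\ \sqrt{2h}\,\sum_{j=2}^J\frac1{2j}=\sqrt{\frac h2}\,(H-1).$$
By the Cauchy–Schwarz inequality,
$$\sum_{j=1}^JE_j^2\ \ge\ \frac h2\cdot\frac{(H-1)^2}{H}\ \ge\ \frac h2\,(H-2).\tag{11}$$

*Conclusion.* Comparing (9) and (11) gives $H\le48b+26$. Since $H\ge\ln(J+1)\ge\ln(\Delta/h)$, this proves (8).

By (8), $s\ge e^{-48b-26}\binom n2-n$, which is the first assertion. For a Leech tree $s=0$, so $n\le2e^{48b+26}+1\le e^{48b+27}$. In a tree of diameter $k$, a path contains at most $k-1$ branch vertices. There are finitely many Leech trees of each order, so there are finitely many of diameter $k$. $\blacksquare$

## 6. What remains open

Theorem 1 determines $\lambda(n)$ asymptotically, not exactly. I do not know whether the exponent $5/3$ is optimal.

The full finiteness conjecture is not proved here. Theorem 3 shows that any infinite family of Leech trees must contain paths through at least $(\ln n-27)/48$ branch vertices.

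Theorem 1 also limits how the conjecture could be proved. For the trees it provides, changing at most $10n^{5/3}$ entries in the list of distances produces $1,2,\dots,\binom n2$. So no argument that tolerates $o(n^2)$ arbitrary changes in that list can exclude all large Leech trees, even among caterpillars or among trees of maximum degree 3.
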